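\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calB}{\mathcal B}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\kro}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
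\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Central values in short intervals]
{Shimura correspondence and the computation of central values
in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formulas of Waldspurger and Gross reduce the computation of the
central values of the quadratic twists of a newform to that of the
Fourier coefficients of a form of half-integral weight. The first $X$
coefficients can be found in time $X^{1+\varepsilon}$, but the known
methods lose this efficiency as soon as one asks only for a short range
of discriminants near $X$.

In this paper we show that any $X^{2/3}$ consecutive coefficients below
$X$, or any $X^{2/3}$ coefficients in arithmetic progression, can be
computed in time $X^{2/3+\varepsilon}$. For the multiples of a
square-free integer, the exponent $2/3$ can be replaced by $1/2$. The
algorithms are deterministic and unconditional.

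The same bounds follow for the central values of the twists of any
newform with trivial character, for class numbers of imaginary quadratic
fields, and for quadratic Dirichlet $L$-series. The last case answers
Hiary's question of whether such values can be computed at an essentially
optimal rate in a short interval.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a newform of weight $2\kappa$ and trivial character, and let
$L(f,D,s)$ be the primitive $L$-series of its twist by a fundamental
discriminant $D$. The correspondence of Shimura \cite{Shimura} relates
$f$ to forms of weight $\kappa+1/2$, and Waldspurger \cite{Waldspurger}
showed that the squares of their Fourier coefficients are essentially the
central values $L(f,D,\kappa)$. For weight $2$ and prime level, Gross
\cite{Gross} wrote such a form as a combination of ternary theta series.
Pacetti and Tornar\'ia \cite{PT} proved the corresponding formula for
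level $p^2$. An ad\`elic formula valid for every level is due to Baruch
and Mao \cite{BM}.

One of the main purposes of these formulas is to compute (see \cite{RV}
and \cite{MRT}). If $|D|$ is about $X$, the usual series for
$L(f,D,\kappa)$ needs about $X$ terms, while one coefficient of a ternary
theta series costs about $X^{1/2}$ operations. By fast multiplication of
power series one gets the first $X$ coefficients in time and space
$X^{1+\varepsilon}$. In this way Hart, Tornar\'ia and Watkins \cite{HTW}
reached $10^{12}$ for the congruent number curve, and Mosunov and
Jacobson \cite{MJ} reached $2^{40}$ for class numbers. However, this
method has to start from the first coefficient. For $H$ consecutive
discriminants near $X$, the best bound we know of is therefore
\begin{equation}\label{eq:old}
  \min(HX^{1/2},\,X)\,X^{\varepsilon}.
\end{equation}

The situation is the same for quadratic Dirichlet $L$-series. Hiary
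\cite{Hiary} gave an analogue for this family of the algorithm of Odlyzko
and Sch\"onhage \cite{OS}, which is essentially optimal when $H$ is
comparable to $X$. He singled out the reduction of $H$ as the main
improvement to look for, with $H=X^{1/2}$ as a possible goal, and he also
raised the case of elliptic curves. We obtain essentially optimal
algorithms from $H=X^{2/3}$ on, and from $H=X^{1/2}$ on when the
discriminants have a large common factor.

Our result applies to every \emph{computable form} in the sense of
Definition~\ref{def:form}. This includes the holomorphic forms of integral
or half-integral weight with algebraic coefficients, the Eisenstein series
needed below, and the Maass forms whose first coefficients can be
computed.

\begin{theoremA}[Theorems \ref{thm:main} and \ref{thm:multiples}]
Fix a computable form $\phi$ and $\varepsilon,B>0$. Let
$\calP\subset[1,X]$ be an arithmetic progression of $H$ integers. The
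Fourier coefficients of $\phi$ with index in $\calP$ can all be computed,
with error at most $X^{-B}$, by a deterministic algorithm using
\[
  \text{time } O\bigl((H+X/\sqrt H)\,X^\varepsilon\bigr)
  \quad\text{and space } O\bigl((H+X/H)\,X^\varepsilon\bigr).
\]
If $\calP=\{M,2M,\dots,HM\}$ with $M$ square-free, then time and space
$O((H+M)X^\varepsilon)$ are enough.
\end{theoremA}

\begin{theoremB}[Theorem \ref{thm:values}]
Fix a newform $f$ of weight $2\kappa$, arbitrary level and trivial
character, and a point $s\in\QQ(i)$ with $0<\re s<1$. Within the bounds of
Theorem~A one can compute, for all the fundamental discriminants $D$ with
$|D|\in\calP$,
\begin{enumerate}
\item the value $L(f,D,\kappa)$ with error at most $X^{-B}$, and whether
      it is zero;
\item the value $L(s,\chi_D)$ with error at most $X^{-B}$;
\item the class number $h(D)$, if $D<0$.
\end{enumerate}
\end{theoremB}

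An interval can always be enlarged, so $H$ consecutive values cost
$(H+X^{2/3})X^\varepsilon$. This improves \eqref{eq:old} by a power of $X$
for $X^{1/6+\delta}<H<X^{1-\delta}$, and for $H\ge X^{2/3}$ it is, up to
$X^\varepsilon$, the time needed to write down the answer. A complete
table up to $X$ can be produced in time $X^{1+\varepsilon}$ with working
space only $X^{2/3+\varepsilon}$, in about $X^{1/3}$ independent pieces.
The last assertion of Theorem~A covers discriminants $D=-pd$ of the shape
considered in \cite{PT}, now with $f$ fixed and $p$ large: all the values
with $d\le p$ cost $p^{1+\varepsilon}$, about as much as one of them does
by counting lattice points.

We do not reach the length $X^{1/2}$ for intervals, and we do not improve
the cost of a single central value. Nor do the results say anything about
the distribution of these values. The constants depend on the form, and
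the algorithms have not been implemented.

The proof has two ingredients. In Section~\ref{sec:class} we restrict the
Fourier expansion to a residue class modulo $M$, and we show that the
expansions of the resulting function at the cusps with a given denominator
are, up to roots of unity, translates of a small number of them. In
Section~\ref{sec:short} we isolate $H$ coefficients by a Gaussian weight.
The exponential sum so obtained is determined by its behaviour near the
fractions $a/q$ with $q$ up to about $\sqrt H$, where modularity turns it
into a sum of about $X/H$ terms. These terms depend on $a$ only through an
additive character, so that all the numerators are handled by one fast
Fourier transform. The total cost is $\sqrt H\,(X/H+\sqrt H)$. The pieces
are put together in Section~\ref{sec:main}, and a standard lemma on fast
summation is left to the appendix.

Several of the ideas have been used before. The transformation of short
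sums near fractions of small denominator is the basis of Jutila's method
for exponential sums \cite{Jutila}, and moduli of size $\sqrt H$ are also
those of the delta method \cite{DFI}. Vishe \cite{Vishe} obtained fast
algorithms for modular forms by moving pieces of a long orbit under the
modular group and sharing work between them. Recovering coefficients from
values on a horocycle, as in Lemma~\ref{lemma:first}, is Hejhal's method
\cite{Hejhal}, and the lemma in the appendix goes back to \cite{OS} and
\cite{DR}. For holomorphic eigenforms of integral weight, Galois
representations give much faster algorithms \cite{EC}, but no such method
is known in half-integral weight.

\section{Automorphic forms and their first coefficients}
\label{sec:forms}

We write $e(x)=e^{2\pi ix}$ and $z=x+iy$. Fix $k\in\frac12\ZZ$. For a
function $\phi$ on the upper half plane and a real matrix
$\gamma=\smat{a&b\\c&d}$ of positive determinant, let
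\[
  (\phi|\gamma)(z):=e^{-ik\arg(cz+d)}\,\phi(\gamma z),
  \qquad -\pi<\arg\le\pi.
\]
Then $(\phi|\gamma)|\gamma'=\pm\,\phi|(\gamma\gamma')$. The sign is found
by evaluating the arguments at $z=i$, and it is $+$ if one of the two
matrices is upper triangular with positive diagonal.

Let $N$ be a multiple of $8$ and $\psi$ a character modulo $N$. For
$\gamma\in\Gamma_0(N)$ put
\[
  \nu(\gamma):=\psi(d)\kro{c}{d}^{2k}\varepsilon_d^{-2k},
\]
with the symbols of \cite{Shimura}. Thus $\varepsilon_d$ is $1$ or $i$
according as $d\equiv1$ or $3\pmod 4$, and $\kro{0}{\pm1}=1$. For $c\ne0$
the function $d\mapsto\kro cd$, on the integers prime to $2c$, is the
Dirichlet character of $\QQ(\sqrt c)$. Finally, fix $\mu\in\CC$ and let
\[
  W(t):=W_{\frac k2\sgn(t),\,\mu}(4\pi|t|),\qquad t\in\RR^\times,
\]
where $W_{\lambda,\mu}$ is the Whittaker function. It is holomorphic and
not identically zero in the right half plane, and for some $A$ it
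satisfies
\begin{equation}\label{eq:whittaker}
  W_{\pm k/2,\mu}(t)\ll\bigl(|t|^A+|t|^{-A}\bigr)\,e^{-\re t/2},
  \qquad |\arg t|\le\pi/3.
\end{equation}
We fix a rational number $0<t_0\le1$ with $W(t_0)W(-t_0)\ne0$.

\begin{definition}\label{def:form}
A \emph{form} is a function $\phi$ with $\phi|\gamma=\nu(\gamma)\phi$ for
$\gamma\in\Gamma_0(N)$, such that every element $\phi'$ of the finite set
$\calF:=\{\pm\phi|\gamma : \gamma\in\SL_2(\ZZ)\}$ has an expansion
\[
  \phi'(z)=\phi'_0(y)+\sum_{n\ne0}\rho_{\phi'}(n)\,W(ny/N)\,e(nx/N).
\]
Here $\rho_{\phi'}(n)$ has at most polynomial growth, and $\phi'_0$ is a
linear combination of $y^{1/2+\mu}$ and $y^{1/2-\mu}$ (of $y^{1/2}$ and
$y^{1/2}\log y$ if $\mu=0$). The form is \emph{computable} if $\mu$ and the
coefficients of the $\phi_0'$ can be computed to $P$ bits in time
polynomial in $P$, and $\rho_{\phi'}(n)$ in time polynomial in $|n|+P$.
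\end{definition}

Since $\phi$ has period $1$, we may write
\[
  \phi(z)=\phi_0(y)+\sum_{n\ne0}\rho(n)\,W(ny)\,e(nx),
\]
and we call the $\rho(n)$ its Fourier coefficients. It is enough to
compute them for $n>0$, because $\bar\phi$ is a form of weight $-k$ with
coefficients $\overline{\rho(-n)}$.

\begin{remark}\label{rem:examples}
We will use the following examples. The level can always be raised to a
multiple of $8$.
\begin{enumerate}
\item If $g=\sum c(n)e(nz)$ is a holomorphic modular form of weight $k$
with a character and algebraic coefficients, then $y^{k/2}g$ is a
computable form, with $\mu=(k-1)/2$ and $\rho(n)=(4\pi n)^{-k/2}c(n)$.
Indeed, the quotient of $g$ by the $2k$-th power of Dedekind's eta
function is algebraic over $\overline\QQ(j)$, so its expansions at the
cusps can be computed in polynomial time.
\item For $s\in\QQ(i)$ with $0<\re s<1$, the completed Eisenstein series
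$E^*_{1/2}(z,s)$ of weight $1/2$ and level $4$ (see \cite{DIT}) is a
computable form with $\mu=s/2-1/4$. For $D$ fundamental,
\[
  \rho(D)=C_{\sgn D}(s)\,|D|^{s/2-3/4}\,L(s,\chi_D),
\]
where the $C_\pm(s)$ are explicit and non-zero.
\item Zagier's Eisenstein series of weight $3/2$ \cite{Zagier}, multiplied
by $y^{3/4}$, is a computable form with $\mu=1/4$. For $n>0$ the number
$(4\pi n)^{3/4}\rho(n)$ is the Hurwitz class number of $-n$.
\end{enumerate}
The last two lie in the plus space of level $4$, so that their expansions
at the other cusps are obtained from their terms of even and of odd index.
\end{remark}

\subsection{Conventions}
From now on $\phi$ is a fixed computable form. Time and space are counted
in bit operations and bits, on a random access machine. Let $X$ be large
and $Z:=\lceil X^{\varepsilon}\rceil$. We write $Y\preceq Y'$ for
$Y\ll Z^CY'$, where $C$ depends only on $\phi$, and the implied constant
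may depend on $\phi$, $\varepsilon$ and $B$. As $\varepsilon$ is
arbitrary, it suffices to prove our bounds with $\preceq$.

A quantity is \emph{negligible} if it is $O(X^{-B})$ for every $B$, and
$\approx$ means equality up to a negligible quantity. To \emph{compute} a
number means to find it with error $O(X^{-B})$, for any $B$ fixed in
advance. Each algorithm below is a composition of boundedly many linear
steps, whose matrices have size and entries $X^{O(1)}$. The precision
needed at each step is thus $X^{-B'}$ for some constant $B'$, and numbers
of $O(\log X)$ bits suffice. For $X^{-O(1)}\le|t|\le X^{O(1)}$, the
function $W$ and any fixed derivative of it can be computed in time
$\preceq1$: they are negligible if $|t|>Z$, and otherwise one sums the
series expansion at $0$.

By the \emph{short ranges} of a set of positive numbers we mean the pieces
obtained by repeatedly removing its intersection with $[t,t(1+1/Z))$,
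where $t$ is the least remaining element. A finite subset of
$[X^{-O(1)},X^{O(1)}]$ has $\preceq1$ short ranges. Note that
$|W(t)|\gg1$ for $t_0\le|t|\le t_0(1+1/Z)$.

\subsection{The first coefficients}
The following lemma is proved in the appendix.

\begin{lemma}\label{lemma:fast}
Let $T,R\le X^{O(1)}$, and for $1\le j\le R$ let $u_j\in\RR/\ZZ$ and
$X^{-O(1)}\le v_j\le X^{O(1)}$. The matrices
\[
  \bigl(e(mu_j)\bigr)
  \quad\text{and}\quad
  \bigl(W(mv_j)\,e(mu_j)\bigr),
  \qquad 0<|m|\le T,\quad 1\le j\le R,
\]
and their transposes can be applied to a vector with entries $X^{O(1)}$ in
time $\preceq T+R$.
\end{lemma}

\begin{lemma}\label{lemma:first}
For $T\le X^{O(1)}$, the numbers $\rho_{\phi'}(m)$ with $\phi'\in\calF$
and $0<|m|\le T$ can be computed in time $\preceq T$.
\end{lemma}

\begin{proof}
Consider a short range of values of $|m|$, with least element $m_0$. Let
$y=Nt_0/m_0$ and let $K$ be a power of $2$ with $4m_0Z\le K<8m_0Z$. By
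\eqref{eq:whittaker},
\begin{equation}\label{eq:sampling}
  \frac1K\sum_{l=0}^{K-1}\phi'(Nl/K+iy)\,e(-ml/K)
  \approx\rho_{\phi'}(m)\,W(mt_0/m_0),
\end{equation}
and the last factor is bounded away from $0$. By the fast Fourier
transform, it is enough to compute each of the $K$ values of $\phi'$ in
time $\preceq1$.

The points have rational coordinates. Euclid's algorithm writes each of
them as $\gamma z'$ with $\im z'\ge\sqrt3/2$, where $\gamma$ is a product
of $O(\log X)$ powers of the two standard generators of $\SL_2(\ZZ)$. The
action of these generators on $\calF$ is a fixed finite table, from which
we identify $\phi'|\gamma$. In its expansion at $z'$, the terms with
$|n|>Z$ are negligible.
\end{proof}

\section{Restriction to a residue class}
\label{sec:class}

Let $1\le M\le X$, let $r$ be an integer, and put $L:=NM$ and
$\alpha_b:=\smat{1&b\\0&M}$. The function $\phi|\alpha_b$ depends only on
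$b$ modulo $M$. Define
\begin{equation}\label{eq:Phi}
  \Phi(z):=\frac1M\sum_{b\bmod M}e(-rb/M)\,(\phi|\alpha_b)(z)
  =\sum_{n\equiv r\ (M)}\rho(n)\,W(ny/M)\,e(nx/M),
\end{equation}
where the term $n=0$, if present, stands for $\phi_0(y/M)$. Note that
$\Phi(z+1)=e(r/M)\Phi(z)$.

\subsection{Expansions at the cusps}

\begin{lemma}\label{lemma:expansion}
For $\gamma\in\SL_2(\ZZ)$ we have
\[
  (\Phi|\gamma)(z)=\Phi_{\gamma,0}(y)
  +\sum_{m\ne0}C_\gamma(m)\,W(my/L)\,e(mx/L),
\]
where $C_\gamma(m)\ll|m|^{O(1)}$ uniformly in $\gamma$, $r$ and $M$. If $T$
and the entries of $\gamma$ are $X^{O(1)}$, then $\Phi_{\gamma,0}$ and the
$C_\gamma(m)$ with $|m|\le T$ can be computed in time $\preceq M+T$.
\end{lemma}

\begin{proof}
For $0\le b<M$ write
$\alpha_b\gamma=\gamma_b\smat{\delta_b&f_b\\0&M/\delta_b}$, with
$\gamma_b\in\SL_2(\ZZ)$ and $\delta_b$ a positive divisor of $M$, and let
$\phi_b=\phi|\gamma_b\in\calF$. Then
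\[
  (\Phi|\gamma)(z)=\frac1M\sum_b e(-rb/M)\,
  \phi_b\Bigl(\frac{\delta_b^2z+\delta_bf_b}{M}\Bigr).
\]
This gives the constant term, whose coefficients are $X^{O(1)}$, and
\[
  C_\gamma(m)=\frac1M\sum_{b\,:\,\delta_b^2\mid m}e(-rb/M)\,
  \rho_{\phi_b}(m/\delta_b^2)\,e\Bigl(\frac{mf_b}{\delta_bL}\Bigr).
\]
The bound follows. To compute these numbers, group the $b$ according to
the pair $(\delta_b,\phi_b)$. There are $\preceq1$ groups. In each of them
the factor $\rho_{\phi_b}(m/\delta_b^2)$ does not depend on $b$ and is
known by Lemma~\ref{lemma:first}, and the remaining sum is computed for
all $m$ by Lemma~\ref{lemma:fast}.
\end{proof}

\begin{lemma}\label{lemma:level}
Let $\gamma=\smat{a&b_0\\c&d}\in\Gamma_0(L)$. If $\gamma\in\Gamma(L)$, or
if $M\mid r$, then
\[
  \Phi|\gamma=\nu(\gamma)\kro Md^{2k}\Phi.
\]
\end{lemma}

\begin{proof}
Given $b$, choose $b'$ with $ab'\equiv b_0+bd\pmod M$. Then
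\[
  \alpha_b\gamma=\gamma'\alpha_{b'},\qquad
  \gamma'=\begin{pmatrix}a+bc&*\\Mc&d-b'c\end{pmatrix}\in\Gamma_0(N).
\]
If $c\ne0$, the conductor of $\QQ(\sqrt{Mc})$ divides $c$, because
$8M\mid c$. Hence $\nu(\gamma')=\nu(\gamma)\kro Md^{2k}$ for every $b$,
and this is clear if $c=0$. Finally, $b\mapsto b'$ is a permutation of
$\ZZ/M\ZZ$, which is the identity if $\gamma\in\Gamma(L)$.
\end{proof}

\begin{corollary}\label{cor:translate}
Let $\gamma=\smat{a&*\\q&*}$ and $\gamma_0=\smat{a_0&*\\q&*}$ be in
$\SL_2(\ZZ)$, with entries $X^{O(1)}$ and $a\equiv a_0\pmod{\gcd(q,L)}$.
Then
\[
  (\Phi|\gamma)(z)=\zeta\,(\Phi|\gamma_0)(z+v),
\]
for a root of unity $\zeta$ and an integer $v$ which can be computed in
time $\preceq1$.
\end{corollary}

\begin{proof}
Let $U=\smat{1&1\\0&1}$ and solve $a_0+uq\equiv a\pmod L$. The matrices
$U^u\gamma_0$ and $\gamma$ have the same first column modulo $L$, so
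$(U^u\gamma_0)^{-1}\gamma\equiv U^v\pmod L$ for some $v$. Hence
$\gamma\in\Gamma(L)\,U^u\gamma_0U^v$. Now use Lemma~\ref{lemma:level} and
$\Phi|U=e(r/M)\Phi$.
\end{proof}

\subsection{The zero class}
When $M\mid r$ the function $\Phi$ is modular for all of $\Gamma_0(L)$.
This is what gives the exponent $1/2$.

\begin{theorem}\label{thm:multiples}
If $M$ is square-free and $HM\le X$, the coefficients $\rho(Mh)$ with
$1\le h\le H$ can be computed in time $\preceq H+M$.
\end{theorem}

\begin{proof}
Take $r=0$, so that $\Phi$ has period $1$ and coefficients $\rho(Mh)$. By
the analogue of \eqref{eq:sampling} for $\Phi$, it is enough to evaluate
$\Phi$ at $\preceq H$ given points.

Since $M$ is square-free, $\gcd(\delta,L/\delta)$ divides $N$ for every
$\delta\mid L$. Hence the number of cusps of $\Gamma_0(L)$, which is
$\sum_{\delta\mid L}\varphi(\gcd(\delta,L/\delta))$, is $\preceq1$. In
time $\preceq M$ we list the elements of
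$\Gamma_0(L)\backslash\SL_2(\ZZ)=\mathbb P^1(\ZZ/L\ZZ)$ and write each of
them as $\Gamma_0(L)\gamma_0U^v$, with one matrix $\gamma_0$ for each
cusp. By Lemma~\ref{lemma:expansion}, we compute the expansions of these
$\Phi|\gamma_0$ up to $T=LZ$, also in time $\preceq M$.

Write each of the given points as $\gamma z'$ with $\im z'\ge\sqrt3/2$. By
the list and Lemma~\ref{lemma:level}, the value $\Phi(\gamma z')$ is
$(\Phi|\gamma_0)(z'+v)$ times a known number of absolute value $1$. The
terms with $|m|>T$ are negligible at $z'+v$. One application of
Lemma~\ref{lemma:fast} for each cusp gives all the values in time
$\preceq H+M$.
\end{proof}

\section{Short sums near the cusps}
\label{sec:short}

In this section $H$ is a positive integer and we assume that
$MH\le r\le X$. Put
\[
  y:=\frac{Mt_0}{r},\qquad \eta:=\frac{M}{2Zr},\qquad
  Q:=\lceil\sqrt H\,\rceil,\qquad T:=\lceil Z^3r/H\rceil.
\]
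Then $y\le1/H$ and $M\le T$. By \eqref{eq:Phi},
\[
  F(x):=e(-rx/M)\,\Phi(x+iy)=\sum_{h\in\ZZ}A_h\,e(hx),
\]
where
\begin{equation}\label{eq:Ah}
  A_h=\rho(r+Mh)\,W\bigl(t_0(r+Mh)/r\bigr)\qquad\text{if } r+Mh\ne0.
\end{equation}
By \eqref{eq:whittaker} we have $\sum_h|A_h|\le X^{O(1)}$, and the part of
this sum with $|h|>Zr/M$ is negligible.

For each integer $\ell\ge0$, let
$\omega_\ell(\xi):=(\xi/H)^\ell e^{-\pi\xi^2/H^2}$ and
\[
  S_\ell(\theta):=\sum_{h\in\ZZ}A_h\,\omega_\ell(h)\,e(h\theta).
\]
Only boundedly many values of $\ell$ will be used. We will also need
\[
  G_\ell(x):=\int_\RR\omega_\ell(\xi)\,e(-\xi x)\,d\xi,
\]
which is $He^{-\pi H^2x^2}$ times a fixed polynomial in $Hx$.

\begin{lemma}\label{lemma:discrete}
Uniformly in $\theta$,
\[
  S_\ell(\theta)\approx
  \eta\sum_{|j\eta|\le Z/H}G_\ell(j\eta)\,F(\theta+j\eta).
\]
The sum has $\ll T$ terms.
\end{lemma}

\begin{proof}
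Extending the sum to all $j\in\ZZ$ changes it by a negligible amount. By
Poisson summation, the right hand side then becomes
\[
  \sum_hA_h\,e(h\theta)\sum_{l\in\ZZ}\omega_\ell(h-l/\eta).
\]
The terms with $l=0$ give $S_\ell(\theta)$. We have
$1/(2\eta)=Zr/M\ge ZH$. Hence $\sum_{l\ne0}|\omega_\ell(h-l/\eta)|$ is
always bounded, and it is negligible for $|h|\le Zr/M$. The sum of the
remaining $|A_h|$ is negligible. The number of terms is at most
$1+4Z^2r/(MH)$.
\end{proof}

For $1\le q\le Q$, let
\[
  \calB_q:=\bigl\{\beta\in(HZ)^{-1}\ZZ\;:\;|\beta|\le1/(qQ)\bigr\},
  \qquad\text{so that}\quad \#\calB_q\le3ZQ/q.
\]
Given $q$, $\beta\in\calB_q$ and $\ell$, define for $|j\eta|\le Z/H$
\[
  x_j:=\beta+j\eta,\qquad
  w_j:=\frac{-1}{q^2(x_j+iy)},\qquad
  \lambda_j:=\eta\,G_\ell(j\eta)\,e(-rx_j/M)\,e^{ik\arg w_j},
\]
and for $m\ne0$
\begin{equation}\label{eq:J}
  J(m):=\sum_j\lambda_j\,W(m\im w_j/L)\,e(m\re w_j/L).
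\end{equation}
The point of the next formula is that $J(m)$ does not depend on the
numerator $a$.

\begin{lemma}\label{lemma:dual}
Let $0\le a<q$ with $\gcd(a,q)=1$. Let $\gamma=\smat{a&*\\q&d}$,
$\gamma_0$, $\zeta$ and $v$ be as in Corollary~\ref{cor:translate}. Then
\begin{multline}\label{eq:dual}
  S_\ell\Bigl(\frac aq+\beta\Bigr)\approx
  \zeta\,e\Bigl(\frac{-ra}{qM}\Bigr)
  \biggl(\sum_j\lambda_j\,\Phi_{\gamma_0,0}(\im w_j)\\
  +\sum_{0<|m|\le T}C_{\gamma_0}(m)\,J(m)\,
  e\Bigl(\frac{m(v-d/q)}{L}\Bigr)\biggr).
\end{multline}
\end{lemma}

\begin{proof}
We have $\gamma(w-d/q)=a/q-1/(q^2w)$ and $q(w-d/q)+d=qw$. Therefore
\[
  \Phi(a/q+x_j+iy)=e^{ik\arg w_j}\,(\Phi|\gamma)(w_j-d/q).
\]
Lemma~\ref{lemma:discrete} and Corollary~\ref{cor:translate} give
\[
  S_\ell\Bigl(\frac aq+\beta\Bigr)\approx
  \zeta\,e\Bigl(\frac{-ra}{qM}\Bigr)
  \sum_j\lambda_j\,(\Phi|\gamma_0)(w_j+v-d/q).
\]
Inserting the expansion of Lemma~\ref{lemma:expansion}, we get
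\eqref{eq:dual} with the sum taken over all $m\ne0$.

It remains to truncate this sum. Since $Q\le2\sqrt H$ and $y\le1/H$,
\[
  q\,|x_j+iy|\le\frac1Q+\frac{QZ}{H}+\frac QH\le\frac{5Z}{\sqrt H}.
\]
Hence
\[
  \frac{\im w_j}{L}=\frac{y}{Lq^2|x_j+iy|^2}
  \ge\frac{t_0H}{25NZ^2r}\gg\frac ZT.
\]
By \eqref{eq:whittaker} and the polynomial bound for $C_{\gamma_0}(m)$,
the terms with $|m|>T$ are negligible.
\end{proof}

\begin{proposition}\label{prop:farey}
For fixed $\ell$, the numbers $S_\ell(a/q+\beta)$, with $q\le Q$,
$0\le a<q$, $\gcd(a,q)=1$ and $\beta\in\calB_q$, can be computed in time
$\preceq H+QT$ and space $\preceq H+T$.
\end{proposition}

\begin{proof}
Fix $q$ and $\beta$. We have $|w_j|\le1/y\ll X$, and a lower bound for
$\im w_j$ was found above. Thus Lemma~\ref{lemma:fast} applies to
\eqref{eq:J}, and it gives all the $J(m)$ with $|m|\le T$ in time
$\preceq T$.

Divide the numerators $a$ into classes modulo $\gcd(q,L)$, and choose one
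matrix $\gamma_0$ for each class. Its coefficients $C_{\gamma_0}(m)$ are
computed in time $\preceq M+T\ll T$ by Lemma~\ref{lemma:expansion}. The
first sum in \eqref{eq:dual} is the same for the whole class. The second
one is the value of one trigonometric polynomial of degree $T$ at the
point $(v-d/q)/L$, which depends on $a$. If the class has $R$ elements,
Lemma~\ref{lemma:fast} gives these values in time $\preceq T+R$.

The cost of the pair $(q,\beta)$ is therefore $\preceq\gcd(q,L)\,T+q$, and
the total time is
\[
  \preceq\sum_{q\le Q}\frac Qq\bigl(\gcd(q,L)\,T+q\bigr)\preceq QT+Q^2,
\]
because
$\sum_{q\le Q}\gcd(q,L)/q\le\sum_{\delta\mid L}(1+\log Q)\preceq1$.
The classes are treated one at a time, each in space $\preceq T+Q$, and
there are at most $3ZQ^2$ numbers to be stored.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:main}

We first recover the coefficients from the sums of the previous section.

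\begin{proposition}\label{prop:window}
Assume that $MH\le r\le X$. The coefficients $\rho(r+Mh)$ with $0\le h<H$
and $Mh<r/Z$ can be computed in time $\preceq H+r/\sqrt H$ and space
$\preceq H+r/H$.
\end{proposition}

\begin{proof}
Let $K$ be a power of $2$ with $2HZ\le K<4HZ$, and let $0\le l<K$. By
Dirichlet's theorem we can write
\[
  \frac lK\equiv\frac aq+\beta+\delta\pmod 1,
  \qquad q\le Q,\quad \beta\in\calB_q,\quad |\delta|\le\frac1{HZ},
\]
with $a$ as in Proposition~\ref{prop:farey}. Such an expression is found
by continued fractions in time $\preceq1$. For any fixed $\ell_0$,
Taylor's formula for $e(h\delta)$ gives
\[
  S_0(l/K)=\sum_{\ell<\ell_0}\frac{(2\pi iH\delta)^\ell}{\ell!}\,
  S_\ell\Bigl(\frac aq+\beta\Bigr)
  +O_{\ell_0}\Bigl(Z^{-\ell_0}\sum_h|A_h|\Bigr),
\]
since $\omega_{\ell_0}$ is bounded. Taking $\ell_0$ large enough and using
Proposition~\ref{prop:farey}, we compute all the $S_0(l/K)$ in the stated
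time and space.

For $0\le h<H$ we have
\[
  \frac1K\sum_{l=0}^{K-1}S_0(l/K)\,e(-hl/K)
  =\sum_{h'\equiv h\ (K)}A_{h'}\,\omega_0(h')
  \approx A_h\,e^{-\pi h^2/H^2},
\]
so one fast Fourier transform gives these $A_h$. If $Mh<r/Z$, the value of
$W$ in \eqref{eq:Ah} is bounded away from $0$, and we divide by it.
\end{proof}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\calP\subset[1,X]$ be an arithmetic progression of $H$ integers. The
coefficients $\rho(n)$ with $n\in\calP$ can be computed in time
$\preceq H+X/\sqrt H$ and space $\preceq H+X/H$.
\end{theorem}

\begin{proof}
If $H=1$ this follows from Lemma~\ref{lemma:first}. Otherwise the common
difference $M$ is at most $2X/H$. At most one term of $\calP$ is smaller
than $M$, and Lemma~\ref{lemma:first} gives its coefficient in time
$\preceq M$.

Divide the other terms into short ranges. Let $r\ge M$ be the least
element of one of them, and put $H_1=\min(H,\lfloor r/M\rfloor)$. The
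number of terms in this range is at most $H$, and at most
$\lceil r/(MZ)\rceil\le\lfloor r/M\rfloor$. Hence
Proposition~\ref{prop:window}, with $H_1$ in place of $H$, gives all their
coefficients. Since $H_1\le H$ and
\[
  r/H_1\le\max(X/H,\,2M)\le4X/H,
\]
it takes time $\preceq H_1+\sqrt{H_1}\,(r/H_1)\ll H+X/\sqrt H$ and space
$\preceq H+X/H$. There are $\preceq1$ short ranges, which finishes the
proof.
\end{proof}

To pass to central values we need the following result.

\begin{theorem}[Waldspurger, Baruch--Mao]\label{thm:wald}
Let $f$ be a newform of weight $2\kappa$ and trivial character. The
fundamental discriminants can be divided into finitely many classes, each
defined by a sign and a congruence, with the following property. In each
class, either $L(f,D,\kappa)$ is always zero, or there are a constant
$C>0$ and a cusp form $g=\sum c(n)e(nz)$ of weight $\kappa+1/2$, with some
level and character and with algebraic coefficients, such that
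\begin{equation}\label{eq:wald}
  L(f,D,\kappa)=C\,|D|^{1/2-\kappa}\,\bigl|c(|D|)\bigr|^2
\end{equation}
for every $D$ in the class.
\end{theorem}

This is the classical form of \cite[Theorems 4.2 and 4.3]{BM}, which build
on \cite{Waldspurger} and \cite{Waldspurger91}. In the ad\`elic formula,
the factors at the primes dividing twice the level are locally constant in
$D$, and near any given $D$ they are non-zero for a suitable $g$ in the
Hecke eigenspace attached to $f$. This eigenspace is spanned by forms with
a character and algebraic coefficients, and finitely many of them suffice
by compactness.

\begin{theorem}\label{thm:values}
The quantities listed in Theorem~B can be computed within the bounds of
Theorem~\ref{thm:main}, and within those of Theorem~\ref{thm:multiples}
when it applies.
\end{theorem}

\begin{proof}
To recognize the fundamental discriminants we remove from $\calP$ the
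multiples of $t^2$, for each odd $t$ with $3\le t\le\sqrt{\max\calP}$, and
check a congruence modulo $16$. If $M$ is the common difference, then
$\sum_t\gcd(t^2,M)/t^2\preceq1$. So this takes time
$\preceq H+\sqrt{\max\calP}$ and space $\preceq H$, which is within both
bounds.

For the central values, apply the algorithm to the finitely many forms $g$
of Theorem~\ref{thm:wald} and use \eqref{eq:wald}. Each constant $C$ is
computed from one fixed discriminant with non-zero central value. The
coefficients of $g$ lie in a number field and have bounded denominators,
and their conjugates are the coefficients of modular forms (see
\cite[\S5]{SS}), hence have polynomial growth. Taking norms, a non-zero
$c(n)$ with $n\le X$ satisfies $|c(n)|\ge X^{-O(1)}$. Thus the vanishing
is decided by taking $B$ large enough.

The other two statements follow from examples (2) and (3) of
Remark~\ref{rem:examples}. In (2) we use the complex conjugate form for
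$D<0$. In (3) the Hurwitz class number equals $h(D)$ for fundamental
$D<-4$, and is found by rounding.
\end{proof}

\begin{remark}
In the case of level $p^2$, the formula of \cite{PT} expresses the product
of the central values of $f$ and of its twist by $-pd$ through the $d$-th
coefficient of an explicit combination of ternary theta series. Applying
Theorem~\ref{thm:main} to each of these series and rounding gives the
representation numbers themselves, and so the coefficients exactly, with
their signs.
\end{remark}

\appendix
\section{Fast summation}

\begin{proof}[Proof of Lemma \ref{lemma:fast}]
Let $K$ be a power of $2$ with $TZ\le K<2TZ$, and write
$u_j=l_j/K+\delta_j$ with $l_j\in\ZZ$ and $|\delta_j|\le1/K$. For any
fixed $\ell_0$,
\[
  e(mu_j)=\sum_{\ell<\ell_0}\frac{(2\pi iT\delta_j)^\ell}{\ell!}\,
  e(ml_j/K)\,(m/T)^\ell+O(Z^{-\ell_0}).
\]
Each term is a matrix formed by rows and columns of the discrete Fourier
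transform of length $K$, possibly repeated, multiplied on both sides by
diagonal matrices. Such a matrix and its transpose can be applied in time
$\preceq K+R$. This proves the assertion for the first matrix.

For the second one, divide the indices $m$ according to their sign and to
the short range of $|m|$, and the indices $j$ according to the short range
of $v_j$. This gives $\preceq1$ blocks. In a block where the least values
of $|m|$ and $v_j$ are $m_0$ and $v_0$, the number $t=|m|v_j/(m_0v_0)$
satisfies $|t-1|\le3/Z$. By \eqref{eq:whittaker}, the function
$t\mapsto W_{\pm k/2,\mu}(4\pi m_0v_0t)$ is holomorphic and $X^{O(1)}$ on
the disc $|t-1|\le1/2$. Replacing it by its Taylor polynomial at $1$ and
using Cauchy's estimates, we get
\[
  W(mv_j)=\sum_{\ell<\ell_0}b_\ell\,(|m|/m_0)^\ell\,(v_j/v_0)^\ell
  +O_{\ell_0}\bigl(X^{O(1)}Z^{-\ell_0}\bigr).
\]
Here the $b_\ell$ are $X^{O(1)}$ and depend only on the block, and the
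exponent of $X$ in the error term does not depend on $\ell_0$. To the
required precision, each block is thus a sum of boundedly many matrices of
the first kind, multiplied on both sides by diagonal matrices.
\end{proof}

\end{document}
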